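\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\mathcal{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the quermassintegral constraints for which the ball\\ maximizes the $k$-torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masiello, Paoli and Salerno showed that the ball does not maximize the $k$-torsional rigidity when a quermassintegral $W_j$ with $j<k-1$ is prescribed. We prove that this threshold is sharp: for every $k$ and every $j\ge k-1$ the ball is the unique global maximizer, whereas for $j<k-1$ no smooth uniformly convex set is even a local maximizer. The first statement follows from the Saint-Venant inequality for the $k$-Hessian operator, which we establish, together with the Faber--Krahn inequality, on all smooth strictly $(k-1)$-convex domains. No convexity of level sets is required.

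The method also gives the sharp lower bound for the total $m$-th mean curvature of an arbitrary $m$-convex domain in terms of its volume.

\medskip
\noindent\textsc{Keywords:} $k$-Hessian equation, quermassintegrals, symmetrization, inverse curvature flow.\\
\textsc{MSC 2020:} 35J60, 52A40, 49Q10, 53E10.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$ be a \emph{domain}, by which we always mean a bounded, connected, open set with $C^\infty$ boundary. We denote by $S_j$ the $j$-th elementary symmetric function and by $H_j=S_j(\kappa)/\binom{n-1}{j}$ the normalized mean curvatures of $\p\Om$. The domain is \emph{$m$-convex} (\emph{strictly $m$-convex}) if $H_1,\dots,H_m$ are nonnegative (positive), and a function $v$ is \emph{$k$-convex} if $S_i(D^2v)\ge0$ for $i\le k$. When $2\le k\le n$ and $\Om$ is strictly $(k-1)$-convex, the problem
\begin{equation}\label{torsion}
S_k(D^2u)=\binom nk\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om
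\end{equation}
has a unique $k$-convex solution $u\in C^\infty(\overline\Om)$, see \cite{CNS3}, and the \emph{$k$-torsional rigidity} of $\Om$ is
\[
T_k(\Om)=\binom nk^{-1}\Big(\int_\Om-u\,dx\Big)^k .
\]
It is the case $p=1$ of the Sobolev constant
\[
T_{k,p}(\Om)=\sup_v\frac{\|v\|_{L^p(\Om)}^{k+1}}{E(v)},\qquad E(v)=\int_\Om-v\,S_k(D^2v)\,dx,
\]
where $v\in C^2(\overline\Om)$ is $k$-convex, $v\not\equiv0$ and $v=0$ on $\p\Om$. By \cite{Wang94}, this constant is finite if
\begin{equation}\label{subcrit}
1\le p<\infty,\qquad p(n-2k)<n(k+1),
\end{equation}
and $1/T_{k,k+1}$ is the principal eigenvalue $\lambda$ of $S_k(D^2v)=\lambda(-v)^k$.

The natural constraints for these functionals are the quermassintegrals $W_0(\Om)=|\Om|$ and $W_j(\Om)=\frac1n\int_{\p\Om}H_{j-1}$. For $0\le j\le n-1$, the ball with the same $W_j$ as $\Om$ has radius
\[
r_j(\Om)=\big(W_j(\Om)/\omega_n\big)^{\frac1{n-j}},\qquad\omega_n=|B_1|.
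\]
For convex sets, the Aleksandrov--Fenchel inequalities \cite{Schneider} read
\begin{equation}\label{AF}
r_0\le r_1\le\dots\le r_{n-1}.
\end{equation}

For the Laplacian, the ball has the largest torsional rigidity among sets of given volume \cite{Polya}. The expected extension of this Saint-Venant inequality is
\begin{equation}\label{SV}
T_k(\Om)\le T_k(B)\qquad\text{if $B$ is a ball and } W_{k-1}(B)=W_{k-1}(\Om).
\end{equation}
Tso \cite{Tso}, extending work of Talenti \cite{Talenti}, proved \eqref{SV} provided that the sublevel sets of $u$ are convex. In a convex domain this assumption holds for $k=n$, and for $k=2$ by \cite{MaXu,LMS}. However, Li, Ma, Qiu and Salani \cite{LMQS} have recently shown that it can fail for $k=3$, $n=4$. Trudinger's symmetrization \cite{Tru97} allows nonconvex level sets, but it rests on the extension of \eqref{AF} to nonconvex domains stated in \cite{Tru94}, whose proof is incomplete (see \cite{GuanLi,LiLi}). Thus, as far as we know, \eqref{SV} has remained open for $3\le k\le n-1$, even for convex $\Om$.

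Masiello, Paoli and Salerno \cite{MPS} considered the problem
\begin{equation}\label{problem}
\max\{T_k(\Om):\ \Om\text{ convex},\ W_j(\Om)=C\},\qquad 0\le j\le n-1,
\end{equation}
by means of shape derivatives at the ball. Their main result \cite[Theorem 1.4]{MPS} is that the ball is a saddle shape when $j<k-1$, apart from the case $k=n$, $j=0$, in which it is a minimizer. For $j\ge k-1$ they found a nonpositive second variation, global optimality being subject to Tso's assumption. Our first theorem strengthens both conclusions. Let $\mathcal K$ be the class of convex domains with positive Gauss curvature.

\begin{theorem}\label{thm:main}
Let $2\le k\le n$ and $0\le j\le n-1$.
\begin{itemize}
\item[(a)] If $j\ge k-1$, the ball is the unique maximizer of $T_k$, up to translations, among the sets of $\mathcal K$ with prescribed $W_j$.
\item[(b)] If $j<k-1$, no set of $\mathcal K$ is a local maximizer. More precisely, every $\Om\in\mathcal K$ has a smooth deformation $\Om(t)\in\mathcal K$ with $W_j(\Om(t))=W_j(\Om)$ and $T_k(\Om(t))>T_k(\Om)$ for small $t>0$.
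\end{itemize}
\end{theorem}

Part (a) extends to nonsmooth convex sets (Remark \ref{rem:convex}). It is a consequence of the next result, in which $\Om$ need be neither convex nor star-shaped.

\begin{theorem}\label{thm:SV}
Let $2\le k\le n$, let $\Om$ be a strictly $(k-1)$-convex domain, and let $B$ be a ball with $W_{k-1}(B)=W_{k-1}(\Om)$. Then, for every $p$ as in \eqref{subcrit},
\begin{equation}\label{SVp}
T_{k,p}(\Om)\le T_{k,p}(B),
\end{equation}
with equality only if $\Om$ is a ball. In particular, the ball maximizes the $k$-torsional rigidity and minimizes the $k$-Hessian eigenvalue. Moreover, the solution to \eqref{torsion} satisfies
\begin{equation}\label{refined}
\int_\Om-u\,dx\le\frac{|\Om|}2\Big(r_{k-1}(\Om)^2-\frac n{n+2}\,r_0(\Om)^2\Big).
\end{equation}
\end{theorem}

The same argument yields a purely geometric inequality. We set $H_m^+=H_m$ at the points where $H_1,\dots,H_m>0$, and $H_m^+=0$ elsewhere.

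\begin{theorem}\label{thm:vol}
Let $1\le m\le n-2$. Every domain $\Om\subset\R^n$ satisfies
\[
\int_{\p\Om}H_m^+\,d\Hh^{n-1}\ge n\omega_n\Big(\frac{|\Om|}{\omega_n}\Big)^{\frac{n-m-1}n}.
\]
In particular, $r_0(\Om)\le r_{m+1}(\Om)$ for every $m$-convex domain.
\end{theorem}

The last assertion is one of the inequalities stated in \cite{Tru94}. It was known for $m=1$ (see \cite{AFM}), for star-shaped domains by Guan and Li \cite{GuanLi}, and for $(m+1)$-convex domains by Chang and Wang \cite{CW} and Qiu \cite{Qiu}. Whether the additional order of convexity can be removed is asked in \cite{CW}. Recent results on \eqref{AF} for special classes of nonconvex domains are in \cite{Li,ShengWang,LiLi}.

Table \ref{table} describes the resulting picture for \eqref{problem}. We do not identify the maximizers when $j<k-1$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|p{4.8cm}|p{4.6cm}|}
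\hline
& & Earlier results & Theorem \ref{thm:main}\\ \hline
$k=2$, $k=n$ & $j\ge k-1$ & the ball is a maximizer \cite{Tso,MaXu,LMS} & recovered\\ \hline
$2<k<n$ & $j\ge k-1$ & \eqref{SV} holds if $u$ has convex sublevel sets \cite{Tso} & the ball is the unique maximizer\\ \hline
$2\le k\le n$ & $j<k-1$ & the ball is not a local maximizer \cite{MPS} & no set of $\mathcal K$ is a local maximizer\\ \hline
\end{tabular}
\caption{Maximization of $T_k$ among convex sets with prescribed $W_j$.}\label{table}
\end{table}

Tso's argument needs the inequality $r_{k-1}\le r_k$ for the sublevel sets of a $k$-convex function $v$. We do not prove this inequality for all $(k-1)$-convex domains. Instead, we regard the sublevel sets as the horizontal sections of $\{v(x)+\eps^2z^2<K\}\subset\R^{n+1}$, where $v$ has been extended to $\R^n$. This set is star-shaped for large $K$, whatever the shape of its sections. After replacing it by an approximate $(k-1)$-convex hull, we can therefore evolve it smoothly by the flow of Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}, as Guan and Li do in \cite{GuanLi}. A refined Newton inequality shows that, as $\eps\to0$, their monotonicity formula holds section by section, with the constant of $\R^n$ in place of that of $\R^{n+1}$. Adding a dimension and passing to a hull are ideas borrowed from the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI}.

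Section \ref{sec:prelim} collects the tools we need and contains the refined Newton inequality. Long star-shaped sets are studied in Section \ref{sec:long}. The hull is constructed in Section \ref{sec:hull}, which ends with the proof of Theorem \ref{thm:vol}. Theorems \ref{thm:SV} and \ref{thm:main}(a) are proved in Section \ref{sec:sym}, and Theorem \ref{thm:main}(b) in Section \ref{sec:shape}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions and Newton tensors}

For a symmetric matrix $A$ of order $d$, the Newton tensors are $N_{-1}=0$ and $N_j=S_jI-AN_{j-1}$. They satisfy $N_{j-1}=\p S_j/\p A$, $\tr N_{j-1}=(d-j+1)S_{j-1}$ and $\tr(AN_{j-1})=jS_j$.

We use the following standard facts on $\Gamma_m=\{A:S_1,\dots,S_m>0\}$, see \cite{Garding,CNS3,Wang09}. It is an open convex cone, it is stable under addition of nonnegative matrices, and $S_m=0$ on its boundary. In $\Gamma_m$ the tensors $N_0,\dots,N_{m-1}$ are positive definite, and $S_m/S_{m-1}$ is concave with positive definite derivative. Finally, $\tr(N_{j-1}(A)A')\ge0$ for $A,A'\in\overline{\Gamma}_j$. For $d=n$ and $A'=I-\frac nj e\otimes e$, this gives
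\begin{equation}\label{Nbound}
0<N_{j-1}e\cdot e\le\frac jn(n-j+1)S_{j-1}\qquad\text{if }A\in\Gamma_j,\ |e|=1.
\end{equation}

We put $b_j=\binom{n-1}j$, so that $jb_j=(n-j)b_{j-1}$. We write $H_j=S_j/b_j$ \emph{for matrices of order $n$ as well as of order $n-1$}. With this convention the cylinder $\p B_r\times\R\subset\R^{n+1}$ has $H_j=r^{-j}$. The function $H_m^+=H_m\mathbf 1_{\Gamma_m}$ is continuous.

\begin{lemma}\label{lem:newton}
Let $1\le m\le n-2$. There are positive constants $C_1,C_2$, depending only on $n$ and $m$, such that for every $A\in\Gamma_m$ of order $n$ and every $|\xi|\le1$
\begin{equation}\label{newton}
\frac{H_{m+1}H_{m-1}}{H_m}\le H_m+C_1\,AN_{m-1}\xi\cdot\xi+C_2(1-|\xi|^2)H_m .
\end{equation}
\end{lemma}

\begin{proof}
Set $c=b_{m+1}b_{m-1}/b_m^2\in(0,1)$ and $c'=b_mb_{m-2}/b_{m-1}^2\in[0,1)$, where $b_{-1}=0$. Then
\[
\gamma:=1-2c+cc'=\frac{2n}{(m+1)(n-m)(n-m+1)}>0 .
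\]
We claim that
\begin{equation}\label{Qclaim}
Q:=\frac{S_{m+1}S_{m-1}}{S_m^2}\le c+\gamma y,\qquad\text{where } y=\frac{AN_{m-1}e\cdot e}{S_m},\quad|e|=1.
\end{equation}
The lemma follows by averaging \eqref{Qclaim}, for $\xi=|\xi|e$, and Newton's inequality $Q\le1$, with weights $|\xi|^2$ and $1-|\xi|^2$.

The minimum of $y$ is attained at an eigenvector of $A$, so we may assume $Ae=ae$. Let $s_j$ be the symmetric functions of the other $n-1$ eigenvalues. Then $S_j=s_j+as_{j-1}$, $s_{m-1}>0$, $y=as_{m-1}/S_m$ and $1-y=s_m/S_m$. If $s_m\le0$, then $y\ge1$ and $S_{m+1}s_{m-1}\le s_m^2+as_ms_{m-1}=s_mS_m\le0$, so \eqref{Qclaim} holds.

Suppose $s_m>0$, that is, $y<1$. By Newton's inequalities in $n-1$ variables,
\[
s_{m+1}s_{m-1}=c(1-\alpha)s_m^2,\qquad s_ms_{m-2}=c'(1-\beta)s_{m-1}^2
\]
for some $\alpha,\beta\ge0$. With $F_1=c(1-y)+y$ and $F_2=1-y+c'y$, we find
\[
Q=\big(F_1-c\alpha(1-y)\big)\big(F_2-c'\beta y\big),\qquad F_1F_2=c+\gamma y-(1-c)(1-c')y^2 .
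\]
The second factor of $Q$ equals $S_{m-1}s_m/(S_ms_{m-1})$ and is positive. It suffices to prove $Q\le F_1F_2$, which is clear if $0\le y<1$. If $y<0$, then $F_1\le c$ and $F_2\ge c'$, hence
\[
Q-F_1F_2=c'\beta|y|F_1-c\alpha(1-y)(F_2+c'\beta|y|)\le cc'\big[(1-\alpha(1-y))(1-\beta y)-1\big].
\]
If $m=1$, then $c'=0$ and we are done. If $m\ge2$, let $h_j=s_j/b_j$. For every $\tau\in\R$ we have
\begin{equation}\label{shifted}
(h_{m+1}+\tau h_m)(h_{m-1}+\tau h_{m-2})\le(h_m+\tau h_{m-1})^2
\end{equation}
(see also \cite{Ren}). Indeed, the form $\sum_js_jX^{n-1-j}Y^j$ is a product of real linear factors. By Rolle's theorem, so is its image under $\p_X^{n-m-2}\p_Y^{m-2}(\p_Y+\tau\p_X)$, and \eqref{shifted} says that this quadratic form has nonnegative discriminant. For $\tau=\frac y{1-y}\frac{h_m}{h_{m-1}}$, inequality \eqref{shifted} becomes $(1-\alpha(1-y))(1-\beta y)\le1$, as required.
\end{proof}

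\subsection{The \texorpdfstring{$k$}{k}-Hessian operator and level sets}

The tensor $N_{j-1}(D^2v)$ is divergence-free and, where $\nabla v\ne0$, the curvatures of the level sets of $v$ satisfy $N_{j-1}(D^2v)\nabla v\cdot\nabla v=b_{j-1}H_{j-1}|\nabla v|^{j+1}$, see \cite{Reilly1,Wang09}. Hence, if $D^2v\in\Gamma_k$ in $\overline\Om$ and $v=0$ on $\p\Om$, the regular level sets of $v$ are strictly $(k-1)$-convex, and
\begin{equation}\label{flux}
\int_{\{v<s\}}S_k(D^2v)\,dx=\frac1n\binom nk\int_{\{v=s\}}H_{k-1}|\nabla v|^k .
\end{equation}
Here and below we omit the surface measure. The integral of \eqref{flux} over $s<0$ is $E(v)$.

\subsection{Star-shaped hypersurfaces}

Points of $\R^{n+1}$ are written $X=(x,z)\in\R^n\times\R$, and $x$ is identified with $(x,0)$. Let $D\subset\R^{n+1}$ be a domain with outer normal $\nu$ and shape operator $A=d\nu$. The Newton tensors of $A$ are divergence-free on $\p D$. Thus, if $g$ is a function on $\R^{n+1}$ with tangential gradient $\nabla g$,
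\begin{equation}\label{divN}
\Div(N_{j-1}\nabla g)=\tr(N_{j-1}D^2g)-jS_j\,\p_\nu g .
\end{equation}
If $\p D$ moves with normal speed $f$, then $\p_tA=-\nabla^2f-fA^2$, and the area element has logarithmic derivative $fS_1$. Integrating by parts and using \eqref{divN}, we obtain a weighted form of Reilly's formula \cite{Reilly2}:
\begin{equation}\label{variation}
\frac d{dt}\int_{\p D}gH_j=\int_{\p D}f\Big[(n-j-1)gH_{j+1}+(j+1)H_j\,\p_\nu g-b_j^{-1}\tr(N_{j-1}D^2g)\Big].
\end{equation}

We call $D$ \emph{star-shaped} if $\p D$ is a radial graph over $\Sph^n$ with $X\cdot\nu>0$. Its \emph{gauge} is the positively $1$-homogeneous function $U$ such that $D=\{U<1\}$. We need two classical existence theorems, valid for $1\le m\le n-1$.

\begin{theorem}[\cite{Gerhardt,Urbas}]\label{thm:flow}
If $D\subset\R^{n+1}$ is star-shaped and strictly $m$-convex, there is a smooth family $D(t)$, $t\ge0$, of star-shaped, strictly $m$-convex domains, with $D(0)=D$, whose boundaries move with outer normal speed $f=H_{m-1}/H_m$.
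\end{theorem}

\begin{theorem}[\cite{CNS4}]\label{thm:CNS}
Let $\psi$ be smooth and positive in $\R^{n+1}\setminus\{0\}$. Assume that $|X|^m\psi(X)$ decreases along rays, tends to $+\infty$ as $X\to0$, and tends to $0$ as $|X|\to\infty$. Then there is a star-shaped, strictly $m$-convex domain $D$ with $H_m=\psi$ on $\p D$.
\end{theorem}

\section{Quermassintegrals of long star-shaped sets}\label{sec:long}

Fix $1\le m\le n-2$ and let $\eps\in(0,1)$ tend to $0$ along a sequence. In this section $D_\eps\subset\R^{n+1}$ are star-shaped, strictly $m$-convex domains, with boundaries $M_\eps$, such that
\begin{equation}\label{hyp}
D_\eps\subset\{|x|<R_0\},\qquad\eps\int_{M_\eps}H_m\le C_0 .
\end{equation}
We set $\zeta=\eps z$, $\theta=\nu\cdot e_{n+1}$ and $\xi=\nabla z$, so that $|\xi|^2=1-\theta^2$ and $\nabla\theta=A\xi$. Test functions $\chi\in C_c^\infty(0,\infty)$ and their derivatives are always evaluated at $\zeta$.

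\begin{lemma}\label{lem:est}
For $0\le j\le m$,
\begin{equation}\label{bounds}
\eps|D_\eps|+\eps\int_{M_\eps}H_j\le C,\qquad\int_{M_\eps}|\chi\theta|H_j\le C,\qquad\Big|\int_{M_\eps}\chi\,AN_{j-1}\xi\cdot\xi\Big|\le C .
\end{equation}
Moreover, for $1\le j\le m$,
\begin{align}
\int_{M_\eps}\chi H_{j-1}&=\int_{M_\eps}\chi H_j\,x\cdot\nu+O(1),\label{mink}\\
(n-j)\int_{M_\eps}\chi\theta H_j&=\eps\int_{M_\eps}\chi'H_{j-1}+O(\eps).\label{vertical}
\end{align}
All constants depend only on $n$, $\chi$, $R_0$ and $C_0$.
\end{lemma}

\begin{proof}
Let $1\le j\le m$. Formula \eqref{divN}, with $g=|x|^2/2$ and with $g=z$, gives
\begin{align}
\Div(N_{j-1}x^\top)&=(n-j+1)S_{j-1}-N_{j-1}\xi\cdot\xi-jS_j\,x\cdot\nu,\label{divx}\\
\Div(N_{j-1}\xi)&=-jS_j\theta.\label{divz}
\end{align}
By \eqref{divx} and \eqref{Nbound}, $\int S_{j-1}\le C\int S_j$. Since also $n|D_\eps|=\int x\cdot\nu$, the first bound in \eqref{bounds} follows.

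As $X\cdot\nu>0$, we have $|z\theta|\le X\cdot\nu+R_0$. Hence $|\chi\theta|\le C\eps(X\cdot\nu+R_0)$. The second bound now follows from the first one and from the Minkowski identities $j\int S_jX\cdot\nu=(n-j+1)\int S_{j-1}$ and $\int X\cdot\nu=(n+1)|D_\eps|$.

Testing \eqref{divz} with $\chi\theta$, we get
\[
\int_{M_\eps}\chi\,AN_{j-1}\xi\cdot\xi=j\int_{M_\eps}\chi\theta^2S_j-\eps\int_{M_\eps}\chi'\theta\,N_{j-1}\xi\cdot\xi=O(1),
\]
which is the third bound. Since $N_{j-1}\xi\cdot\xi=(1-\theta^2)S_{j-1}-AN_{j-2}\xi\cdot\xi$, we deduce
\[
\int_{M_\eps}\chi\,N_{j-1}\xi\cdot\xi=\int_{M_\eps}\chi S_{j-1}+O(1),
\]
and the same holds with $\chi'$ in place of $\chi$. Testing \eqref{divx} and \eqref{divz} with $\chi$ then gives \eqref{mink} and \eqref{vertical}.
\end{proof}

We define measures $\mu_0^\eps,\dots,\mu_{m+1}^\eps$ on $(0,\infty)$ by
\[
\int\chi\,d\mu_0^\eps=\frac\eps{\omega_n}\int_{D_\eps}\chi\,dX,\qquad\int\chi\,d\mu_j^\eps=\frac\eps{n\omega_n}\int_{M_\eps}\chi H_{j-1}.
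\]
For a cylinder of radius $r$ one would get $r^{n-j}d\zeta$. The masses are bounded by \eqref{bounds}, so we may assume that $\mu_j^\eps\to\mu_j$ vaguely. Let $w_j$ be the density of the absolutely continuous part of $\mu_j$.

\begin{prop}\label{prop:chain}
Almost everywhere in $(0,\infty)$,
\[
w_0^{\frac1n}\le w_1^{\frac1{n-1}}\le\dots\le w_m^{\frac1{n-m}}\le w_{m+1}^{\frac1{n-m-1}} .
\]
\end{prop}

\begin{proof}
Let $\omega_nV_\eps(\zeta)$ be the volume of the section of $D_\eps$ at height $\zeta/\eps$. By star-shapedness, $V_\eps(\zeta)/\zeta^n$ is nonincreasing. By Helly's theorem, a subsequence of $V_\eps$ converges pointwise and boundedly, and the limit equals $w_0$ a.e. The coarea formula and the isoperimetric inequality give $\mu_1^\eps\ge V_\eps^{(n-1)/n}d\zeta$, which proves the first inequality.

By \eqref{bounds}, our assumptions also hold with any of $1,\dots,m-1$ in place of $m$. It therefore remains to prove the last inequality. Let $D_\eps(t)$ be the flow of Theorem \ref{thm:flow}, let $M_\eps(t)=\p D_\eps(t)$, and fix $T\in\mathbb N$. Constants may depend on $T$, but not on $\eps$.

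\smallskip
\emph{Step 1: monotonicity.} At a point of $M_\eps(t)$ where $|x|$ is maximal, we have $A\ge|x|^{-1}\diag(1,\dots,1,0)$, and so $f\le|x|$. Thus $D_\eps(t)\subset\{|x|<R_0e^t\}$. By \eqref{variation} with $g=1$ and Newton's inequality, $\frac d{dt}\int H_m\le C\int H_m$. Therefore Lemma \ref{lem:est} applies to $D_\eps(t)$, uniformly for $t\in[0,T]$. Since $\frac d{dt}\int H_{j-1}=(n-j)\int fH_j$ and $\frac d{dt}|D_\eps(t)|=\int f$, we also have
\[
\eps\int_0^T\!\!\int_{M_\eps(t)}fH_j\,dt\le C,\qquad0\le j\le m.
\]
Now take $g=\chi\ge0$ in \eqref{variation}. Then $|Dg|\le C\eps$ and $|D^2g|\le C\eps^2$. By \eqref{Nbound} and the previous estimate, for $j\le m$,
\[
\frac d{dt}\,\eps\int_{M_\eps(t)}\chi H_j=(n-j-1)\,\eps\int_{M_\eps(t)}\chi fH_{j+1}+e_j(t),\qquad\int_0^T|e_j|\,dt\le C\eps .
\]
For $j=m-1$ we use $fH_m=H_{m-1}$. For $j=m$, Lemma \ref{lem:newton} and \eqref{bounds} give
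\[
\int_{M_\eps(t)}\chi fH_{m+1}\le\int_{M_\eps(t)}\chi\big(H_m+C_1AN_{m-1}\xi\cdot\xi+C_2\theta^2H_m\big)\le\int_{M_\eps(t)}\chi H_m+C .
\]
Along a subsequence, the measures associated with $D_\eps(T)$ converge to limits $\tilde\mu_j$, with densities $\tilde w_j$. Integrating the two differential relations and letting $\eps\to0$, we find
\begin{equation}\label{mono}
\tilde\mu_m=e^{(n-m)T}\mu_m,\qquad\tilde\mu_{m+1}\le e^{(n-m-1)T}\mu_{m+1}.
\end{equation}

\emph{Step 2: the sections become round.} We claim that
\begin{equation}\label{round}
(x_1,z)\in\overline{D_\eps(T)},\quad|x_2|<|x_1|-2R_0\quad\Longrightarrow\quad(x_2,z)\in\overline{D_\eps(T)} .
\end{equation}
This is the reflection argument of Chow and Gulliver \cite{ChowG}, which we include for completeness. The reflection $X\mapsto X^*$ that exchanges the two points fixes a hyperplane $\{x\cdot e=d\}$, where $e=(x_1-x_2)/|x_1-x_2|$ and $d\ge(|x_1|-|x_2|)/2>R_0$. Let $U(t,\cdot)$ be the gauge of $D_\eps(t)$ and let $\Theta=\vartheta(U)$, where $\vartheta$ is smooth and nondecreasing, vanishes exactly on $[0,1]$, and equals $1$ on $[d/R_0,\infty)$.

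Dilations of a solution of the flow are solutions. Hence $\p_t\Theta=-|D\Theta|f(A)$ where $D\Theta\ne0$, with $A\in\Gamma_m$ the shape operator of the level set, and $\p_t\Theta=0$ where $D\Theta=0$. Put $\Theta^*(t,X)=\Theta(t,X^*)$. In $[0,T]\times\{x\cdot e\ge d\}$ the function $\Theta^*-\Theta$ has compact support, vanishes on the hyperplane, and is nonpositive at $t=0$, where $\Theta=1$.

Suppose that $\Theta^*-\Theta-\eta t$ had a positive maximum in this set for some $\eta>0$. At that point $D\Theta^*=D\Theta$, $D^2\Theta^*\le D^2\Theta$ and $\p_t\Theta^*\ge\p_t\Theta+\eta$. This is impossible, because $f$ is decreasing in $A$. Thus $\Theta^*\le\Theta$, which proves \eqref{round}.

\smallskip
\emph{Step 3: conclusion.} Let $\varrho_\eps(\zeta)\le R_0e^T$ be the maximum of $|x|$ on the section of $\overline{D_\eps(T)}$ at height $\zeta/\eps$, or zero if the section is empty. Since $\varrho_\eps(\zeta)/\zeta$ is nonincreasing, we may assume that $\varrho_\eps\to\varrho$ pointwise. Let $\zeta_0$ be a continuity point of $\varrho$ and let $\eta>0$. For small $\eps$, monotonicity gives $|\varrho_\eps-\varrho(\zeta_0)|<\eta$ in a fixed interval around $\zeta_0$. We use there \eqref{round}, \eqref{mink} and the identity $n\int_D\chi=\int_{\p D}\chi\,x\cdot\nu$. Letting $\eps\to0$, differentiating the limit measures at $\zeta_0$, and letting $\eta\to0$, we obtain
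\[
(\varrho-2R_0)_+^n\le\tilde w_0,\qquad\tilde w_j\le\varrho\,\tilde w_{j+1}\quad(0\le j\le m)\qquad\text{a.e.}
\]
By \eqref{mono}, for a.e.\ $\zeta$ and every $T\in\mathbb N$, the number $a_T=e^{-T}\varrho(\zeta)\in[0,R_0]$ satisfies
\[
w_m\le a_Tw_{m+1},\qquad(a_T-2R_0e^{-T})_+^n\le a_T^m\,w_m .
\]
We may assume $w_m(\zeta)>0$. Any limit point $a$ of $a_T$ is then positive, with $w_m\le aw_{m+1}$ and $a^{n-m}\le w_m$. Hence $w_{m+1}\ge w_m^{(n-m-1)/(n-m)}$.
\end{proof}

\section{The curvature functionals}\label{sec:hull}

We keep $1\le m\le n-2$. The next lemma encloses a star-shaped set in an $m$-convex one, with almost no increase of its curvature measure. The penalization is modelled on Berman's approximation of plurisubharmonic envelopes \cite{Berman}.

\begin{lemma}\label{lem:hull}
Let $O\subset\R^{n+1}$ be a star-shaped domain, let $\mathcal E\supset\overline O$ be an open ellipsoid centered at the origin, and let $\eta>0$. There is a star-shaped, strictly $m$-convex domain $D$, with $O\subset D\subset\mathcal E$, such that
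\[
\int_{\p D}g(X,\nu)H_m\le\int_{\p O}g(X,\nu)H_m^++\eta\|g\|
\]
for every Lipschitz function $g\ge0$ on $\overline{\mathcal E}\times\Sph^n$. Here $\|g\|=\sup g+\operatorname{Lip}g$.
\end{lemma}

\begin{proof}
Let $U$ be the gauge of $O$. Choose a smooth function $\sigma$ on $\R^{n+1}\setminus\{0\}$, homogeneous of degree $-m$, with $\sigma>H_m^+$ on $\p O$ and $\int_{\p O}(\sigma-H_m^+)<\eta/2$. For $\ell\ge1$, let $D$ be the domain given by Theorem \ref{thm:CNS} for $\psi=\sigma U^{-\ell}$.

Let $\lambda=\min_{\p D}U$. At a minimum point, $\lambda O$ touches $\p D$ from inside. Its shape operator is therefore at least that of $\p D$, and so it lies in $\Gamma_m$. It follows that $\sigma\lambda^{-\ell}<\sigma$ at this point. Thus $\lambda>1$, that is, $\overline O\subset D$.

If $D\not\subset\mathcal E$, then some $\lambda\mathcal E$ with $\lambda\ge1$ touches $D$ from outside at a point $\lambda X_0$, with $X_0\in\p\mathcal E$. Comparing curvatures, we get $H_m[\p\mathcal E](X_0)\le\sigma(X_0)U(X_0)^{-\ell}$. This fails for large $\ell$, since $\min_{\p\mathcal E}U>1$. From now on $\ell$ is large, so that $D\subset\mathcal E$.

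Let $Z$ and $Z_0$ be the $0$-homogeneous extensions of the normals of $\p D$ and $\p O$. Then $\Div Z>0$, because it is the sum of the principal curvatures of a dilation of $\p D$. Consequently
\[
\Hh^n(\p D)=\int_D\Div Z\le\int_{\mathcal E}\Div Z\le\Hh^n(\p\mathcal E).
\]
Let $\delta\in(0,1)$ be so small that $L=\{1<U<1+\delta\}\subset\mathcal E$. Constants below are independent of $\ell$, $\delta$ and $g$. The Lipschitz radial graph $\Sigma=\p(D\cap(1+\delta)O)$ consists of $M'=\p D\cap L$ and of a subset of $(1+\delta)\p O$. For any Lipschitz vector field $F$ on $\overline L$,
\begin{equation}\label{layer}
\int_\Sigma F\cdot\nu\le\int_{\p O}F\cdot Z_0+\int_L|\Div F| .
\end{equation}
By homogeneity, $\int_L\Div Z=((1+\delta)^n-1)\int_{\p O}Z\cdot Z_0\le C\delta$. Hence \eqref{layer} with $F=Z-Z_0$ gives
\[
\frac12\int_{M'}|Z-Z_0|^2=\int_{M'}(1-Z\cdot Z_0)\le\big((1+\delta)^n-1\big)\int_{\p O}(1-Z\cdot Z_0)+C\delta\le C\delta .
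\]
Next we take $F=g(X,Z_0)\sigma Z_0$. On $M'$ we have $g(X,\nu)H_m\le F\cdot\nu+C\|g\||Z-Z_0|$, while $F\cdot\nu\ge0$ a.e.\ on $\Sigma\setminus M'$. On $\p D\setminus M'$ we have $H_m\le C(1+\delta)^{-\ell}$. By \eqref{layer}, the area bound and the Cauchy--Schwarz inequality,
\[
\int_{\p D}g(X,\nu)H_m\le\int_{\p O}g(X,\nu)\sigma+C\|g\|\big(\sqrt\delta+(1+\delta)^{-\ell}\big).
\]
It remains to choose first $\delta$ small and then $\ell$ large.
\end{proof}

Let now $\phi\in C^\infty(\R^n)$ be a Morse function with $\phi(x)=|x|^2$ for large $|x|$. For a regular value $s$ we write
\[
\langle h\rangle_s=\frac1{n\omega_n}\int_{\{\phi=s\}}h\,H_m^+ ,
\]
the level set being oriented by $\nabla\phi$. The function $\rho$ in the next statement replaces the radius $r_m(\{\phi<s\})$ of Tso's symmetrization.

\begin{prop}\label{prop:rho}
There is a nondecreasing, absolutely continuous function $Y$ on $(-\infty,0]$, vanishing for $s\le\min\phi$, such that $Y$ and $\rho=Y^{1/(n-m)}$ satisfy, for a.e.\ $s<0$,
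\begin{gather}
|\{\phi<s\}|\le\omega_n\rho^n,\qquad\rho^{n-m-1}\le\langle1\rangle_s,\qquad Y'\le(n-m)\langle|\nabla\phi|^{-1}\rangle_s,\label{rho1}\\
\rho^{(n-m-1)(m+2)}\le\Big(\frac{Y'}{n-m}\Big)^{m+1}\langle|\nabla\phi|^{m+1}\rangle_s .\label{rho2}
\end{gather}
\end{prop}

\begin{proof}
The function $x\cdot\nabla\phi-2\phi$ has compact support, so there is $K>0$ with $x\cdot\nabla\phi+2(K-\phi)>0$ in $\R^n$. Then $K$ exceeds $\phi(0)$ and all critical values of $\phi$, and
\[
O_\eps=\{\phi(x)+\eps^2z^2<K\}
\]
is a star-shaped domain. Its closure lies in $\mathcal E_\eps=\{|x|^2+\eps^2z^2<R_0^2\}$ for some $R_0$ independent of $\eps$.

The upper half of $\p O_\eps$ is the graph $\zeta=\sqrt{K-\phi(x)}$. On it, with $\Lambda=(|\nabla\phi|^2+4\eps^2\zeta^2)^{1/2}$,
\[
\nu=\frac{(\nabla\phi,2\eps\zeta)}\Lambda,\qquad A=\frac1\Lambda\diag(D^2\phi,2\eps^2)\Big|_{\nu^\perp},\qquad\eps\,d\Hh^n=\frac\Lambda{2\zeta}\,dx .
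\]
Hence $H_m^+\le C\Lambda^{-m}$. Where $\nabla\phi\ne0$, $H_m^+$ converges as $\eps\to0$ to the corresponding quantity for the level set of $\phi$. Note also that $|\nabla\phi|^{-m}$ is locally integrable, since $\phi$ is Morse and $m<n$. In particular,
\[
\eps\int_{\p O_\eps}H_m^+\le C\int_{\{\phi<K\}}|\nabla\phi|^{1-m}(K-\phi)^{-1/2}\,dx<\infty .
\]
Let $D_\eps$ be given by Lemma \ref{lem:hull} for $O_\eps$, $\mathcal E_\eps$ and $\eta=\eps$. Taking $g=1$, we see that \eqref{hyp} holds. We pass to a subsequence and use the notation of Section \ref{sec:long}. Throughout, $s=K-\zeta^2$.

Put $\tau=\theta/(2\eps\zeta)$, which equals $1/\Lambda$ on $\p O_\eps$. If $\chi\ge0$ and $G:\R\to[0,\infty)$ is Lipschitz, then $g=\chi G(\tau)$ has $\|g\|\le C/\eps$. Lemma \ref{lem:hull}, dominated convergence and the coarea formula give
\begin{equation}\label{limG}
\limsup_{\eps\to0}\frac\eps{n\omega_n}\int_{M_\eps}\chi G(\tau)H_m\le\int_0^\infty\chi\,\big\langle G(|\nabla\phi|^{-1})\big\rangle_s\,d\zeta .
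\end{equation}
On the other hand, \eqref{vertical} yields
\[
\int\chi'\,d\mu_m=(n-m)\lim_{\eps\to0}\frac\eps{n\omega_n}\int_{M_\eps}2\zeta\chi\,\tau H_m .
\]
Using \eqref{limG} with $G(\tau)=\tau_+$ and $G(\tau)=\tau_-$, we infer that, as distributions,
\[
0\le-\mu_m'\le2(n-m)\zeta\,\langle|\nabla\phi|^{-1}\rangle_s .
\]
The right-hand side is locally integrable. Therefore $\mu_m=Y(s)\,d\zeta$, where $Y$ is locally absolutely continuous on $(-\infty,K)$, $0\le Y'\le(n-m)\langle|\nabla\phi|^{-1}\rangle_s$, and
\begin{equation}\label{limtau}
\lim_{\eps\to0}\frac\eps{n\omega_n}\int_{M_\eps}\chi\,\tau H_m=\int_0^\infty\chi\,\frac{Y'(s)}{n-m}\,d\zeta .
\end{equation}
Since $\mu_m$ vanishes for $\zeta>R_0$ and $Y'=0$ for $s<\min\phi$, we have $Y=0$ for $s\le\min\phi$.

The inclusion $O_\eps\subset D_\eps$ gives $|\{\phi<s\}|\le\omega_nw_0$, and \eqref{limG} with $G=1$ gives $w_{m+1}\le\langle1\rangle_s$. By Proposition \ref{prop:chain}, $w_0\le\rho^n$ and $\rho^{n-m-1}\le w_{m+1}$. This proves \eqref{rho1}.

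Finally, let $q=m+1$ and $\lambda>0$. We have $1\le\lambda\tau+(1-\lambda\tau)_+$, and $(1-t)_+\le c_qt^{-q}$ for $t>0$, where $c_q=q^q/(q+1)^{q+1}$. By \eqref{limtau} and \eqref{limG}, for a.e.\ $s$ and all rational $\lambda>0$,
\[
\rho^{n-m-1}\le w_{m+1}\le\lambda\frac{Y'}{n-m}+c_q\lambda^{-q}\langle|\nabla\phi|^q\rangle_s .
\]
Taking the infimum over $\lambda$, we obtain \eqref{rho2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Choose $\phi$ as above such that $\Om=\{\phi<0\}$ and $0$ is a regular value. By \eqref{rho1}, $(|\{\phi<s\}|/\omega_n)^{(n-m-1)/n}\le\langle1\rangle_s$ for a.e.\ $s<0$. Both sides are continuous at $s=0$, and the claim follows.
\end{proof}

\section{Symmetrization and optimality of the ball}\label{sec:sym}

In this section $2\le k\le n$ and $\Om$ is a strictly $(k-1)$-convex domain. We write $R=r_{k-1}(\Om)$ and $r_0=r_0(\Om)$.

\begin{lemma}\label{lem:rigid}
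We have $r_0\le R$, with equality only if $\Om$ is a ball.
\end{lemma}

\begin{proof}
For $k=2$ this is the isoperimetric theorem. For $k\ge3$, Theorem \ref{thm:vol} with $m=k-2$ gives $r_0\le r_{k-1}$, both for $\Om$ and for its small smooth perturbations. In case of equality, $\Om$ is thus a critical point of $r_{k-1}/r_0$. The first variation of $W_j$ under a normal speed $V$ is $\frac{n-j}n\int_{\p\Om}H_jV$, so $H_{k-1}$ is constant. By Ros' theorem \cite{Ros}, each component of $\p\Om$ is a sphere. Since $H_1>0$, $\Om$ is a ball.
\end{proof}

We call $v\in C^\infty(\overline\Om)$ \emph{regular} if it is a Morse function, $v=0$ on $\p\Om$ and $D^2v\in\Gamma_k$ in $\overline\Om$. The last two conditions imply $v<0$ in $\Om$ and $\nabla v\neq0$ on $\p\Om$, by Hopf's lemma. Every competitor for $T_{k,p}(\Om)$ is a $C^2(\overline\Om)$ limit of regular functions. Indeed, one adds a small multiple of the solution to \eqref{torsion}, approximates by smooth functions vanishing on $\p\Om$, and adds a small generic linear function, cut off near $\p\Om$.

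\begin{lemma}\label{lem:sym}
Let $v$ be regular. There is a continuous, strictly increasing function $\rho:[\min v,0]\to[0,R]$, locally absolutely continuous on $(\min v,0]$, such that $\rho(\min v)=0$ and, for a.e.\ $s$,
\begin{equation}\label{key}
|\{v<s\}|\le\omega_n\rho^n,\qquad\binom nk\omega_n\rho^{n-k}\le(\rho')^k\int_{\{v<s\}}S_k(D^2v)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
If $k=n$, the sublevel sets are convex and we take $\rho(s)=r_{n-1}(\{v<s\})$, as in \cite{Tso}. Then $n\omega_n\rho'=\int_{\{v=s\}}H_{n-1}/|\nabla v|$ and $n\omega_n=\int_{\{v=s\}}H_{n-1}$. Thus \eqref{key} follows from \eqref{AF}, \eqref{flux} and H\"older's inequality.

If $k<n$, we extend $v$ to a Morse function $\phi$, positive outside $\overline\Om$ and equal to $|x|^2$ for large $|x|$, and we apply Proposition \ref{prop:rho} with $m=k-1$. The first inequality in \eqref{key} is part of \eqref{rho1}, and it shows that $\rho>0$ for $s>\min v$. Since $Y'=(n-m)\rho^{n-k}\rho'$, the second one follows from \eqref{rho2} and \eqref{flux}. In particular $\rho'>0$ a.e.

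It remains to check that $\rho(0)\le R$. By \eqref{rho1} and the coarea formula,
\[
\rho(0)^{n-m}\le\frac{n-m}{n\omega_n}\int_\Om H_m\,dx=\frac1{n\omega_n}\int_{\p\Om}H_{m-1}=R^{n-m},
\]
where $H_m$ refers to the level sets of $v$. To justify the first equality, let $Z=\nabla v/|\nabla v|$. The eigenvalues of $DZ$ are $0$ and the principal curvatures of the level sets. The field $N_{m-1}(DZ)Z$ has divergence $mS_m(DZ)$, see \cite{Reilly1}, and its component along $Z$ is $S_{m-1}(DZ)$. Near a critical point $x_0$ it is $O(|x-x_0|^{1-m})$, so critical points do not contribute in the divergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SV}]
\emph{Step 1: proof of \eqref{refined}.} Let $v$ be regular, with $S_k(D^2v)\le\binom nk$. By \eqref{key}, $\rho^{n-k}\le(\rho')^k\rho^n$, that is, $\rho\rho'\ge1$. Hence
\begin{equation}\label{torsionbound}
\int_\Om-v\,dx\le\omega_n\int_{\min v}^0\min\{\rho,r_0\}^n\rho\rho'\,ds\le\omega_n\int_0^R\min\{r,r_0\}^n\,r\,dr .
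\end{equation}
The last expression equals the right-hand side of \eqref{refined}, and $u$ is a uniform limit of such functions $v$.

\smallskip
\emph{Step 2: radial functions.} Let $\psi$ be nondecreasing and absolutely continuous on $[0,a]$, with $\psi(a)=0$. We regard it as a radial function on $B_a$, not necessarily $k$-convex, and claim that
\begin{equation}\label{radial}
\|\psi\|_{L^p(B_a)}^{k+1}\le T_{k,p}(B_a)\,E^*(\psi),\qquad E^*(\psi):=\binom nk\omega_n\int_0^ar^{n-k}(\psi')^{k+1}\,dr .
\end{equation}
Let $g>0$ be smooth and radial on $\overline B_a$, with $\|g\|_{L^{p'}}\le1$. Let $w$ be the $k$-convex solution of $S_k(D^2w)=g$ that vanishes on $\p B_a$. It is radial, and $\int_{B_r}g=\binom nk\omega_nr^{n-k}(w')^k$ by \eqref{flux}. Therefore $E(w)=E^*(w)$ and
\[
\int_{B_a}|\psi|g\,dx=\binom nk\omega_n\int_0^ar^{n-k}(w')^k\psi'\,dr\le E(w)^{\frac k{k+1}}E^*(\psi)^{\frac1{k+1}} .
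\]
Moreover, $E(w)^{k+1}\le\|w\|_{L^p}^{k+1}\le T_{k,p}(B_a)E(w)$. Taking the supremum over $g$ proves \eqref{radial}.

\smallskip
\emph{Step 3: proof of \eqref{SVp}.} Let $v$ be regular and let $\psi=\rho^{-1}$, extended by zero to $[0,R]$. Since $\rho'>0$ a.e., $\psi$ is absolutely continuous. By \eqref{key},
\begin{equation}\label{PS}
E^*(\psi)=\binom nk\omega_n\int_{\min v}^0\rho^{n-k}(\rho')^{-k}\,ds\le E(v),\qquad\|v\|_{L^p(\Om)}\le\|\psi\|_{L^p(B_{r_0})} .
\end{equation}
The second inequality holds because $|\{v<s\}|\le\omega_n\min\{\rho(s),r_0\}^n$. Now \eqref{SVp} follows from \eqref{PS} and from \eqref{radial} with $a=R$.

\smallskip
\emph{Step 4: the equality case.} Suppose that equality holds in \eqref{SVp} and that $\Om$ is not a ball. By Lemma \ref{lem:rigid} we can fix $a\in(r_0,R)$. Take regular functions $v_i$ with $E(v_i)=1$ and $\|v_i\|_{L^p}^{k+1}\to T_{k,p}(B_R)$, and let $\psi_i$ be as in Step 3. By \eqref{radial} and \eqref{PS}, $\|\psi_i\|_{L^p(B_R\setminus B_{r_0})}\to0$. As $\psi_i$ is monotone, $\psi_i(a)\to0$. Applying \eqref{radial} to $\psi_i-\psi_i(a)$ in $B_a$, we get $T_{k,p}(B_R)\le T_{k,p}(B_a)$. This is a contradiction, since $T_{k,p}(B_a)=a^{\frac{n(k+1)}p-n+2k}\,T_{k,p}(B_1)$ and the exponent is positive.
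\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\Om\in\mathcal K$ and $j\ge k-1$. By Theorem \ref{thm:SV} and \eqref{AF},
\[
T_k(\Om)\le T_k(B_{r_{k-1}(\Om)})\le T_k(B_{r_j(\Om)}),
\]
and the first inequality is strict unless $\Om$ is a ball.
\end{proof}

\begin{remark}\label{rem:convex}
Let $\Om$ be a bounded open convex set, not necessarily smooth, and let $u\in C(\overline\Om)$ solve \eqref{torsion} in the viscosity sense. By comparison, $u$ lies above the solution in any set of $\mathcal K$ containing $\Om$. Since quermassintegrals are continuous, \eqref{refined} still holds. By \eqref{torsionbound}, its right-hand side is smaller than the value $\omega_nR^{n+2}/(n+2)$ for the ball $B_R$, unless $r_0=R$. For convex sets this equality characterizes balls \cite{Schneider}. Hence the ball is the unique maximizer in this larger class too.
\end{remark}

\section{Shape derivatives below the threshold}\label{sec:shape}

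In \cite{MPS}, the improving perturbations of the ball are spherical harmonics of high degree. We show that rapid oscillations improve any critical set in $\mathcal K$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $h$ be the support function of $\Om$ and let $\varphi\in C^\infty(\Sph^{n-1})$. For small $|t|$, $h_t=h+t\varphi$ is the support function of a set $\Om_t\in\mathcal K$. We parametrize $\p\Om_t$ by its normal $\omega$, through $\omega\mapsto\nabla h_t+h_t\omega$. We put $Q=\nabla^2h_t+h_tI>0$ and $P_i=S_i(Q)/b_i$, so that $H_i\,d\Hh^{n-1}=P_{n-1-i}\,d\omega$.

By the implicit function theorem, the solution $u$ of \eqref{torsion} in $\Om_t$ depends smoothly on $t$. Its derivative solves
\begin{equation}\label{linear}
\Div\big(N_{k-1}(D^2u)\nabla\dot u\big)=0\quad\text{in }\Om_t,\qquad\dot u=-|\nabla u|\varphi\quad\text{on }\p\Om_t .
\end{equation}
Let $J=\int_{\Om_t}-u\,dx$. As in \cite{MPS}, Green's formula applied to $u$ and $\dot u$ gives $J'=\frac1n\int_{\p\Om_t}H_{k-1}|\nabla u|^{k+1}\varphi$. Hence the scale invariant quantity $\mathcal F(t)=\log J-\frac{n+2}{n-j}\log W_j(\Om_t)$ satisfies
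\[
\mathcal F'(t)=\int_{\Sph^{n-1}}\varphi\,(\alpha P_{n-k}-\beta P_{n-1-j}),\qquad\alpha=\frac{|\nabla u|^{k+1}}{nJ},\quad\beta=\frac{n+2}{nW_j} .
\]
It is enough to find $\varphi$ such that $\mathcal F(t)>\mathcal F(0)$ for small $t>0$, and then to rescale $\Om_t$. This is immediate unless $\mathcal F'(0)=0$ for all $\varphi$. We may therefore assume that $\alpha P_{n-k}=\beta P_{n-1-j}$ at $t=0$. Differentiating again, we find
\[
\mathcal F''(0)=-\int_{\Sph^{n-1}}\varphi\,\tr\big(\mathcal A(\nabla^2\varphi+\varphi I)\big)+\int_{\Sph^{n-1}}\varphi\,(\dot\alpha P_{n-k}-\dot\beta P_{n-1-j}),
\]
where
\[
\mathcal A=\beta P_{n-1-j}\,\frac{\p}{\p Q}\log\frac{P_{n-1-j}}{P_{n-k}} .
\]
Since $j<k-1$, the quotient $P_{n-1-j}/P_{n-k}$ is a nonempty product of factors $P_i/P_{i-1}$. Thus $\mathcal A$ is smooth and positive definite.

At fixed $\omega$, the derivative of $|\nabla u|=\nabla u\cdot\omega$ with respect to $t$ is $\p_\nu\dot u+D^2u\,\omega\cdot(\nabla\varphi+\varphi\omega)$. The operator in \eqref{linear} is uniformly elliptic with smooth coefficients, so its Dirichlet-to-Neumann map is bounded from $H^1(\p\Om)$ to $L^2(\p\Om)$. It follows that $\|\dot\alpha\|_{L^2}+|\dot\beta|\le C\|\varphi\|_{H^1}$. After an integration by parts we obtain
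\[
\mathcal F''(0)\ge c\,\|\nabla\varphi\|_{L^2}^2-C\|\varphi\|_{L^2}\|\varphi\|_{H^1},
\]
with $c,C>0$ independent of $\varphi$. The right-hand side is positive when $\varphi$ is a spherical harmonic of sufficiently high degree.
\end{proof}

\end{document}
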